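\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fC}{\mathfrak C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the unique continuation up to the optimal domain]{Sharp stability of the unique continuation for hyperbolic systems up to the optimal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
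We study the stability of the unique continuation for weakly coupled wave equations with time-independent coefficients. For equal wave speeds, we prove the optimal rate $1/\log$ in the whole double cone of influence, provided that the cone avoids the boundary and the cut locus and the first order coefficients are Lipschitz. Without the last two conditions we lose only a factor $\log\log$. The rates known before were double logarithmic. For separated speeds, as in elasticity, we obtain a power of $1/\log$ and show that the power cannot exceed $2/3$. We also obtain logarithmic stability for the kinematic inverse rupture problem.
\end{abstract}

\section{Introduction}

A solution of a wave equation with time-independent coefficients that vanishes on a cylinder $(-T,T)\times U$ vanishes in the double cone of influence of that cylinder. This theorem of Tataru \cite{Tat}, which followed work of Robbiano \cite{Rob}, is the basis of the Boundary Control method. It was extended in \cite{EINT} to weakly coupled systems, including the elasticity and Maxwell systems.

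The quantitative form of the theorem is logarithmic in the size of the data. On compact subsets of the cone, Laurent and L\'eautaud \cite{LL} proved the rate $1/\log$, which is optimal \cite{Leb}. Smaller powers with explicit constants were obtained in \cite{BKL,BILL}. For systems, de Hoop, Lassas, Lu and Oksanen \cite[Theorem 1.1]{HLLO} proved the bound $\exp(h^{-cn})\log^{-1/2}$ at distance $\sqrt h$ from the boundary of the cone and $h$ from the boundary of the manifold. Because of the exponential constant, only double logarithmic stability survives as $h\to0$.

The closest result in the whole cone is due to Filippas and Oksanen \cite{FO}. For $\p_t^2-\Delta+q$ outside a Euclidean ball, they obtained the rate $1/\log$ with a constant $\delta^{-N/\delta^4}$ on domains that exhaust the cone as $\delta\to0$, and the rate $(\log\log)^{-4/15}$ in the cone itself. They left open whether the double logarithm is optimal. We show that it is not: in their setting the constant does not blow up at all.

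\subsection{Main results}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$ with smooth, possibly empty, boundary. Let $U$ be a nonempty open set with smooth boundary and $\overline U\cap\p M=\emptyset$. We consider the system
\begin{equation}\label{system}
(\cP u)_i:=\p_t^2u_i-v_i(x)^2\Delta_gu_i+L_i(Du,u)=f_i,\qquad i=1,\dots,m.
\end{equation}
The speeds $v_i$ are positive and Lipschitz, $D=(\p_t,\nabla)$, and the $L_i$ are linear with time-independent $L^\infty$ coefficients. Put $v(x)=\min_iv_i(x)$ and let $d$ be the length distance of the metric $v^{-2}g$. We call the speeds \emph{separated} if $v$ is smooth and each $v_i$ either equals $v$ everywhere or exceeds $v$ everywhere. With $\rho(x)=T-d(x,U)$, define
\[
K=\{(t,x):|t|<\rho(x)\},\qquad
\Omega(h)=\{|t|<\rho(x)-\sqrt h,\ d(x,\p M)>h\}.
\]
For a single equation, $K$ is the optimal domain in Tataru's theorem. Throughout, $u\in H^1(K)$ solves \eqref{system} in $K$, and
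\[
\|u\|_{H^1(K)}\le\Lambda_0,\qquad
\|u\|_{H^1((-T,T)\times U)}+\|f\|_{L^2(K)}\le\varepsilon_0,\qquad
\cL:=\log\Big(2+\frac{\Lambda_0}{\varepsilon_0}\Big).
\]
Constants may depend on $M,g,U,T,m$, the speeds, and the $L^\infty$-norms of the coefficients of $L_i$.

\begin{theorem}\label{thm-general}
There are $C,h_0,\alpha>0$ such that the following hold for $0<h<h_0$.
\begin{enumerate}[\rm(i)]
\item Without further assumptions,
\[
\|u\|_{L^2(\Omega(h))}\le\exp\big(Ch^{-1}\log h^{-1}\big)\frac{\Lambda_0}{\cL}.
\]
\item If the speeds are separated and $T<d(U,\p M)$, then
\[
\|u\|_{L^2(\Omega(h))}\le h^{-C}\frac{\Lambda_0}{\cL},\qquad
\|u\|_{L^2(K)}\le C\frac{\Lambda_0}{\cL^{\alpha}}.
\]
\item If $0<T'<T-\max_xd(x,U)$, then, with constants depending also on $T'$,
\[
\|u\|_{L^2((-T',T')\times M)}\le C\frac{\Lambda_0}{\cL^{\alpha}}.
\]
\end{enumerate}
\end{theorem}

Part (i) holds under the hypotheses of \cite[Theorem 1.1]{HLLO}. It raises the power of the logarithm from $1/2$ to $1$ and removes the dimension from the exponent of $h$. It also enlarges the domain, which in \cite{HLLO} is defined by the constant speed $\min_Mv$. Unlike \cite{HLLO}, we do not express $C$ through curvature bounds. Part (iii) replaces the double logarithm of \cite[Corollary 1.2]{HLLO} by a single one; see \cite{BC} for stability up to the boundary for scalar equations.

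Our main result concerns equal speeds, and so covers scalar equations and the isotropic Maxwell system.

\begin{theorem}\label{thm-sharp}
Assume that $v_1=\dots=v_m=v$ is smooth and $T<d(U,\p M)$.
\begin{enumerate}[\rm(i)]
\item We have
\[
\|u\|_{L^2(K)}\le C\Lambda_0\frac{\log(2+\cL)}{\cL}.
\]
\item Assume also that the outward normal exponential map of $v^{-2}g$ is a diffeomorphism from $[0,T]\times\p U$ onto $\{d(\cdot,U)\le T\}\setminus U$, and that the coefficients of $Du$ in $L_i$ are Lipschitz. Then, with $C$ depending also on their Lipschitz norms,
\[
\|u\|_{L^2(K)}\le C\frac{\Lambda_0}{\cL}.
\]
\end{enumerate}
\end{theorem}

The setting of \cite{FO} is a special case of (ii). The next result shows that the rate in (ii) is optimal, and that it fails for different speeds.

\begin{theorem}\label{thm-lower}
There are a flat cylinder $M$, a set $U$ and a time $T$, satisfying the geometric assumptions of Theorem \ref{thm-sharp}(ii) with $v=1$, such that the following hold.
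\begin{enumerate}[\rm(i)]
\item The scalar wave equation has solutions with $\cL\to\infty$ and $\|u\|_{L^2(K)}\ge c\Lambda_0/\cL$.
\item There is a smooth speed $v_2>1$ such that, for each $\alpha>2/3$, there is a sequence of coefficients $b(x)$ with $|b|\le1$ and solutions of
\begin{equation}\label{two}
\p_t^2u_1-\Delta u_1+bu_2=0,\qquad \p_t^2u_2-v_2^2\Delta u_2=0
\end{equation}
for which $\cL^\alpha\|u\|_{L^2(K)}/\Lambda_0\to\infty$.
\end{enumerate}
\end{theorem}

We do not know whether the factor $\log(2+\cL)$ in Theorem \ref{thm-sharp}(i) is needed, what the best $\alpha\le 2/3$ is for separated speeds, or whether the constant in Theorem \ref{thm-general}(i) must be exponential.

Theorem \ref{thm-general} is proved in Section \ref{sec-general}. We use the Gaussian regularization in time of \cite{Rob,Tat} and the foliation by hyperboloids of \cite{BKL,BILL}, for which \cite{FO} gave an explicit Carleman estimate in the Euclidean case. We treat the regularization parameter as a variable, and reach the cone in a logarithmic number of uniform steps.

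Theorem \ref{thm-sharp} is proved in Section \ref{sec-sharp}, and part (ii) uses no Carleman estimate. A transformation in the time variable turns $u$ into a solution of a Klein--Gordon equation with a large imaginary mass. If the mass grows fast enough, the initial energy associated with the null generator of the cone cannot be negative unless the wave is seen in $U$. This positivity is the desired estimate. Transformation operators \cite{Mar} and multiplier identities \cite{Mor} are classical, and transmutations are used in control theory \cite{EZ}, but we have not seen this combination before. Theorem \ref{thm-lower} is proved in Section \ref{sec-lower}.

\subsection{Kinematic inverse rupture problem}

In \cite[Section 4]{HLLO}, the displacement and the friction force on a rupture surface are recovered from interior observations with double logarithmic stability. In Section \ref{sec-fault} we improve this to logarithmic stability.

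\section{Unique continuation for systems with arbitrary wave speeds}\label{sec-general}

By separating real and imaginary parts, we take all functions to be real. We may assume that $\cL$ is large, so that $\varepsilon_0\le e^{-\cL/2}\Lambda_0$. Balls $B(y,\ell)$ refer to $d$, and
\[
K_h:=\{|t|<\rho(x)-h,\ d(x,\p M)>h\}.
\]

\subsection{Local estimates}

For a function $w$ on $\R\times M$ put $w_s=e^{s\p_t^2}w$. This operation commutes with $\cP$. Write $\Omega'\Subset_\sigma\Omega$ if $(t+t',x)\in\Omega$ whenever $(t,x)\in\Omega'$ and $|t'|\le\sigma$. Splitting the heat kernel at $|t|=\sigma$ then gives
\begin{equation}\label{upgrade}
\|w_{s'}\|_{H^j(\Omega')}\le\|w_s\|_{H^j(\Omega)}+2e^{-\sigma^2/4s'}\|w\|_{H^j(\R\times M)},\qquad 0\le s\le s',\ j=0,1.
\end{equation}
We say that $w$ is \emph{$(N,\sigma)$-small on $\Omega$} if $\|w_s\|_{H^1(\Omega)}\le e^{-N}$ for some $s\in[0,\sigma^2/N]$. In that case $w$ is also $(\vartheta^2N,\vartheta\sigma)$-small for $0<\vartheta\le1$.

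\begin{lemma}\label{lem-deconv}
For $N\ge1$ and $\sigma>0$ there is a function $p(\lambda)$ with
\[
0\le1-p(\lambda)\le\min\{1,(C\sigma|\lambda|/N)^{N/50}\}
\]
and the following property. If $\|w\|_{H^1}\le1$, $w$ is $(N,\sigma)$-small on $\Omega$, and $\Omega'\Subset_\sigma\Omega$, then $\|p(D_t)w\|_{H^1(\Omega')}\le Ce^{-N/200}$.
\end{lemma}

\begin{proof}
Let $s'=4\sigma^2/N$, $J=\lceil N/100\rceil$ and $p(\lambda)=e^{-s'\lambda^2}\sum_{j\le J}(s'\lambda^2)^j/j!$. Then
\[
1-p(\lambda)=\int_0^{s'\lambda^2}\frac{e^{-y}y^J}{J!}\,dy\le(es'\lambda^2/J)^J,
\]
which gives the first bound. Next, $p(D_t)w=\sum_{j\le J}(-s')^j\p_z^jw_z/j!$ at $z=s'$. If $|z-s'|=s'/4$ and $0\le s\le s'/4$, the heat kernel at time $z-s$ is bounded by $C(s')^{-1/2}e^{-t^2/13s'}$. Hence $\|w_z\|_{H^1(\Omega')}\le Ce^{-N/52}$, as in \eqref{upgrade}. Cauchy's inequalities give the bound $C4^Je^{-N/52}\le Ce^{-N/200}$.
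\end{proof}

The next proposition propagates smallness with a relative loss of time $\delta$, at a cost polynomial in $\delta$.

\begin{proposition}\label{prop-step}
There are $\delta_0,\ell_0,C_1>0$ with the following property. Let $0<\delta\le\delta_0$, $0<\ell\le\ell_0$, $0<T_1\le T$, $d(y,\p M)>5\ell$ and $N\ge(\delta\ell)^{-C_1}$. Assume that $\ell\le\delta^2$ or that the speeds are separated. Let $\cP u=F$ in $\R\times M$ with $\|u\|_{H^1}+\|F\|_{L^2}\le1$. Suppose that $u$ is $(N,\ell)$-small on $(-T_1,T_1)\times B(y,\ell)$, and that $\|F\|_{L^2(Z)}\le e^{-N}$, where
\[
Z=\{x\in B(y,4\ell),\ |t|<T_1-(d(x,y)-\ell)_+\}.
\]
Then, for $0\le b\le\ell$, $u$ is $(\delta^{C_1}N,\ell)$-small on $(-T_2,T_2)\times B(y,\ell+b)$, where $T_2=T_1-b-C_1\delta\ell$.
\end{proposition}

\begin{proof}
The letter $A$ denotes any quantity bounded by $(\delta\ell)^{-C}$. The dilations below change norms only by such factors.

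\emph{Step 1: reduction to one diamond.}
Put $g_0=v_0^{-2}g$, where $v_0=v$ if the speeds are separated, and $v_0$ is the constant $\inf_{B(y,4\ell)}v$ otherwise. Dilate time and distances by $1/\ell$. On the ball $B(y,4)$ the $i$th equation, suitably normalized, has principal part
\[
\Box_i=\Delta_{g_0}-\nu_i\p_t^2,\qquad c\le\nu_i=v_0^2/v_i^2\le1,\qquad|\nabla\nu_i|\le C(1-\nu_i+\delta^2).
\]
The $g_0$-distance $r$ from $y$ has uniformly bounded derivatives on $\{1/2\le r\le3\}$, and $d(\cdot,y)\le r\le d(\cdot,y)+C\delta^2$ on $\{r\le3\}$. Let $w=\chi_0(r)u$, where $\chi_0=0$ for $r\le1-\delta$ and $\chi_0=1$ for $r\ge1-\delta/2$. Let $F^0=\chi_0F+[\cP,\chi_0]u$.

Fix $(t_1,x_1)$ in the target cylinder with $x_1\notin B(y,1)$. Translate time so that $t_1=0$, and put
\[
\varrho=r(x_1)+4\delta-r\le3,\qquad\phi=\varrho^2-t^2,\qquad\cD=\{|t|<\varrho\}.
\]
If $C_1$ is large, $\cD\cap\{r\ge1-\delta\}$ lies in $Z$, and its part over $\{r<1\}$ lies in the given cylinder. By \eqref{upgrade},
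\begin{equation}\label{source}
\|F^0_s\|_{L^2(\Omega')}\le A(e^{-N}+e^{-\sigma^2/4s})\qquad\text{if }\Omega'\Subset_\sigma\cD,\ s\ge1/N.
\end{equation}
Let $S(a,N')$ be the statement that, for every $\varrho_0>0$, $w$ is $(N',a/\varrho_0)$-small on
\[
E(a,\varrho_0)=\{\phi>a,\ |\varrho/\varrho_0-1|<1/20\}.
\]
We shall find a large constant $k$ such that
\begin{equation}\label{induction}
S(a,N')\Longrightarrow S\big((1-\tfrac1{2k})a,\,cN'\big)\qquad\text{if }\delta^2\le a\le9,\ A\le N'\le\delta^4N.
\end{equation}
The statement $S(9,\delta^4N)$ is vacuous. So $O(\log\delta^{-1})$ applications of \eqref{induction} give $S(a,N_*)$ with $a\le\delta^2$ and $N_*=\delta^CN$. Apply \eqref{upgrade} with $\sigma=\delta$ and $s'=\delta^2/N_*$. It bounds $w_{s'}$ in $H^1$ by $Ae^{-N_*/4}$ on $\{|t|<\delta,\ |r-r(x_1)|<\delta\}$, and $w=u$ outside $B(y,1)$. The same bound holds for $u_{s'}$ on the part of the target over $B(y,1)$, by the hypothesis and \eqref{upgrade}. At most $A$ such sets cover the target, and the proposition follows.

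\emph{Step 2: the weight.}
To prove \eqref{induction}, we may assume $\sqrt a/2\le\varrho_0\le4$, since otherwise the set in question is empty. Dilate again so that $\varrho_0=1$. Then $a$ becomes $\kappa=a/\varrho_0^2\in[\delta^2/16,4]$. Define
\[
\varphi=k(\phi/\kappa-1)-100(\varrho-1)^2,\qquad\Phi=\kappa\varphi/k .
\]
We work in the set $\{-3<\varphi<4,\ |\varrho-1|<1/2,\ r\geq 1/2\}$, where $\phi=\kappa(1+O(1/k))$. Until $k$ is fixed, $c$, $C$ and the $O$-terms are independent of $k$.

Fix $i$, omit it from the notation, and put $q=\kappa+1-\nu$, so that $|\nabla\nu|\le Cq$. Let $Q(\xi,\xi')=\langle\xi_x,\xi_x'\rangle-\nu\xi_t\xi_t'$ and $Q(\xi)=Q(\xi,\xi)$. We have
\[
Q(d\Phi)=4\phi+4(1-\nu)t^2+O(\kappa/k),\qquad\text{so}\qquad cq\le Q(d\Phi)\le Cq.
\]
For the lower bound, note that $\phi\ge1/8$ if $t^2\le1/8$. The Hessian of $\Phi$ in the Lorentzian metric $Q$, evaluated on the vector dual to $\xi$, is
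\[
H_\Phi(\xi)=\operatorname{Hess}_{g_0}\Phi(\xi_x,\xi_x)+\nu^2\Phi_{tt}\xi_t^2-\Phi_t\xi_t\langle\nabla\nu,\xi_x\rangle+\tfrac12\xi_t^2\langle\nabla\nu,\nabla\Phi\rangle.
\]
Write $\xi_x=\xi_\varrho\,d\varrho+\xi_\perp$ with $\xi_\perp\perp d\varrho$. Since $|\nabla\varrho|=1$, the Hessian of $\varrho$ involves only $\xi_\perp$. Hence
\[
H_\Phi(\xi)=2(\xi_\varrho^2-\nu\xi_t^2)+O(|\xi_\perp|^2+q|\xi|^2).
\]
Put $\zeta=Q(d\Phi,\xi)$. Then $\xi_\varrho=(\nu\Phi_t\xi_t+\zeta)/\Phi_\varrho$, which gives
\[
\xi_\varrho^2-\nu\xi_t^2=-\nu Q(d\Phi)\xi_t^2/\Phi_\varrho^2+O(|\zeta\xi_t|+\zeta^2)=O(q\xi_t^2+\zeta^2/q).
\]
Therefore $H_\Phi(\xi)=O(|\xi_\perp|^2+q\xi_t^2+\zeta^2/q)$ and $Q(\xi)=|\xi_\perp|^2+O(q\xi_t^2+\zeta^2/q)$. Recall that $\kappa\le q$. Choosing $a_0$ and then $b_0$ large, we obtain for all large $k$
\begin{equation}\label{convex}
\begin{aligned}
H_\Phi(\xi)+\tfrac k\kappa Q(d\Phi,\xi)^2+a_0Q(\xi)&\ge cq|\xi|^2-b_0q\xi_t^2,\\
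H_\Phi(d\Phi)+\tfrac k\kappa Q(d\Phi)^2-a_0Q(d\Phi)&\ge ckq.
\end{aligned}
\end{equation}

\emph{Step 3: two weighted inequalities.}
Set
\[
\tau=N'/k^3,\quad\lambda=k^{5/4}\tau/\kappa,\quad s_1=e^4\tau/\lambda^2,\quad
\theta=\tau e^\varphi+\lambda^2(s-2s_1),\quad s\in[s_1,2s_1].
\]
In the variables $(t,x)$ we have $d\theta=\beta\,d\Phi$ with $\beta=\tau ke^\varphi/\kappa$, and
\[
H_\theta(\xi)=\beta\big(H_\Phi(\xi)+\tfrac k\kappa Q(d\Phi,\xi)^2\big).
\]
Let $\chi=\chi_1(\varphi)\chi_2(\varrho)$. Here $\chi_1\in C_0^\infty(-3,4)$ equals $1$ on $[-2,3]$, and $\chi_2\in C_0^\infty(\frac12,\frac32)$ equals $1$ on $[\frac34,\frac54]$. Put $W=\chi w_s$ and $z=e^\theta W$. These functions are in $H^2$, by elliptic regularity in $x$.

We first make the classical commutator computation \cite{H63}. Write
\[
e^\theta\Box W-2a_0\beta z=Y_1+Y_2,\quad Y_1=\Box z+Q(d\theta)z,\quad Y_2=-2Q(d\theta,dz)-(\Box\theta+2a_0\beta)z.
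\]
Integration by parts, which uses only one derivative of $\nu$, gives
\begin{multline*}
\int Y_1Y_2=2\int\Big(H_\theta(dz)+a_0\beta Q(dz)+\big(H_\theta(d\theta)-a_0\beta Q(d\theta)\big)z^2\Big)\\
+\int z\,Q\big(d(\Box\theta+2a_0\beta),dz\big).
\end{multline*}
Let $\mathcal R=A\int(\tau|z||dz|+\tau^2z^2)$. By \eqref{convex} and $4Y_1Y_2\le(Y_1+Y_2)^2$,
\begin{equation}\label{carleman}
c\int\beta q\,(|dz|^2+k\beta^2z^2)\le b_0\int\beta q\,z_t^2+\|e^\theta\Box W\|^2+\mathcal R.
\end{equation}
The term with $z_t$ is controlled by the heat equation
\[
\p_sz=\lambda^2z+e^\theta\p_t^2(e^{-\theta}z)-e^\theta[\p_t^2,\chi]w_s.
\]
Multiplying by $\beta qz$ and integrating, we get
\begin{equation}\label{heat}
\frac12\frac d{ds}\int\beta qz^2+\int\beta q\,z_t^2\le\int\beta q(\lambda^2+\beta^2\Phi_t^2)z^2+\|e^\theta[\p_t^2,\chi]w_s\|^2+\mathcal R.
\end{equation}
Since $\lambda^2+\beta^2\Phi_t^2\le Ck^{1/2}\beta^2$, the first term on the right is absorbed by \eqref{carleman} when $k$ is large. Combine the two inequalities, sum over $i$ and integrate in $s$. As $\beta q\ge c\tau$ and $\beta\ge c\tau$, the terms $\mathcal R$ and the lower order terms of the system are absorbed for $\tau\ge A$. We obtain
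\begin{multline}\label{combined}
\int_{s_1}^{2s_1}\|z\|_{H^1}^2\,ds\le A\tau\|z|_{s=s_1}\|^2\\
+A\int_{s_1}^{2s_1}\Big(\|e^\theta\chi F^0_s\|^2+\|e^\theta(|w_s|+|Dw_s|)\|^2_{L^2(\supp d\chi)}\Big)ds.
\end{multline}

\emph{Step 4: proof of \eqref{induction}.}
The support of $d\chi$ lies in $\{\varphi\le-2\}\cup\Gamma$, where
\[
\Gamma=\{\phi\ge(1+3/k)\kappa,\ |\varrho-1|<1/2\}\Subset_{\kappa/2k}\{\phi>\kappa,\ |\varrho-1|<1/2\}.
\]
The last set is covered by boundedly many sets $E(\kappa,\varrho_1)$ with $1/2\le\varrho_1\le3/2$. Also $\supp\chi\Subset_{\kappa/2k}\cD$, and $s_1\ge16\kappa^2/N'$. Thus $S(a,N')$, \eqref{upgrade} and \eqref{source} give, for $s\in[s_1,2s_1]$,
\[
\|w_s\|_{H^1(\Gamma)}+\|F_s^0\|_{L^2(\supp\chi)}\le A\big(e^{-N'}+e^{-\kappa^2/32k^2s_1}\big)\le Ae^{-e^4\tau}.
\]
The last inequality holds for large $k$, because $\kappa^2/k^2s_1=e^{-4}k^{1/2}\tau$. We now fix $k$.

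On $\supp\chi$ we have $\theta\le e^4\tau$. Moreover $\theta\le0$ at $s=s_1$, and $\theta\le e^{-2}\tau$ where $\varphi\le-2$. So \eqref{combined} is at most $A\tau\exp(2e^{-2}\tau)$. On the other hand, $\theta\ge e^{-1}\tau-1$ if $\varphi\ge-1$ and $s\ge2s_1-\lambda^{-2}$. For some such $s$ we conclude that
\[
\|w_s\|_{H^1(\{\chi=1,\ \varphi\ge-1\})}\le A\tau^3\exp\big(-(e^{-1}-e^{-2})\tau\big)\le e^{-\tau/5}.
\]
This set and $\Gamma$ cover $E((1-\frac1{2k})\kappa,1)$. Since $\tau=cN'$ and $s\le C\kappa^2/N'$, this proves \eqref{induction}.
\end{proof}

\subsection{Global estimates}

We treat the three cases of Theorem \ref{thm-general} together. Let $\Omega=\Omega(h)$ in cases (i) and (ii), and $\Omega=(-T',T')\times\{d(x,\p M)>h\}$ in case (iii). Let $\fC=\exp(Ch^{-1}\log h^{-1})$ in case (i), and $\fC=h^{-C}$ otherwise, with $C$ large.

\begin{proposition}\label{prop-global}
If $\cL\ge\fC$, there are an extension $\tilde u$ of $u|_\Omega$ with $\|\tilde u\|_{H^1(\R\times M)}\le Ch^{-2}\Lambda_0$ and a function $p$ such that
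\[
0\le1-p(\lambda)\le\min\{1,(\fC|\lambda|/\cL)^{\cL/\fC}\},\qquad
\|p(D_t)\tilde u\|_{H^1(\Omega)}\le\fC e^{-\cL/\fC}\Lambda_0.
\]
\end{proposition}

\begin{proof}
Let $h'$ be a small constant multiple of $h$. Let $\tilde u=\chi u$, where $\chi$ is compactly supported in the interior of $K$, equals $1$ on $K_{h'}$, and satisfies $|D^j\chi|\le Ch^{-j}$ for $j\le2$. After division by $Ch^{-2}\Lambda_0$, we have $\|\tilde u\|_{H^1}+\|\cP\tilde u\|_{L^2}\le1$, and
\[
\|\cP\tilde u\|_{L^2(K_{h'})}+\|\tilde u\|_{H^1(K_{h'}\cap(\R\times U))}\le e^{-\cL/2}.
\]
We apply Proposition \ref{prop-step} along points $y_0,\dots,y_J$ with $B(y_0,\ell)\subset U$ and $d(y_j,y_{j+1})\le\ell$. The times are $T_0=T-h'$ and $T_{j+1}=T_j-d(y_j,y_{j+1})-C_1\delta\ell$. By the triangle inequality, all the sets $Z$ lie in $K_{h'}$. Thus $\tilde u$ is $(\delta^{C_1J}\cL/2,\ell)$-small on $(-T_J,T_J)\times B(y_J,\ell)$, as long as $\delta^{C_1J}\cL/2\ge(\delta\ell)^{-C_1}$. The assumption $\cL\ge\fC$ will guarantee this. Fix $(t_1,x_1)\in\Omega$.

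In case (i), take $\ell=c_1h$ and $\delta=\sqrt\ell$, with $c_1$ small. There is a path from such a point $y_0$ to $x_1$, of length at most $d(x_1,U)+Ch$, that stays at distance $ch>10\ell$ from $\p M$. To obtain it, extend a minimizing path slightly into $U$, push it along the inward normal flow of $\p M$ for time $h$, and rejoin its endpoint to $x_1$. Take the $y_j$ on this path, with $y_J=x_1$ and $J\le C/\ell$. Then $T_J\ge\rho(x_1)-Ch-C\delta\ge|t_1|+\sqrt h/2$.

In case (ii), fix a small $\ell$ and take $\delta=c_1\sqrt h$. Points over $U$ need no continuation, so let $x_1\notin U$. Extend a minimizing geodesic from $U$ to $x_1$ backwards by $\ell$, to the center $y_0$ of an interior tangent ball. Take $y_J$ on this geodesic at distance $(1-\delta)\ell$ before $x_1$. Then $J\le C$, $B(x_1,\delta\ell)\subset B(y_J,\ell)$, and $T_J\ge\rho(x_1)-C\delta\ge|t_1|+\sqrt h/2$.

In case (iii), first use the chain of case (i) with a fixed small $h_1$ in place of $h$. It reaches every point at distance more than $h_1$ from $\p M$. If $x_1$ is closer to $\p M$, continue along the $g$-normal through $x_1$, as in the elliptic case \cite{ARRV}. Use $\delta=\delta_0$, and radii and steps equal to a small multiple of the distance to $\p M$. There are $O(\log h^{-1})$ further steps, each of which reduces $N$ by a constant factor. They take total time $O(h_1)$, so the final time exceeds $T'$ by a fixed amount if $h_1$ is small.

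In all cases, $\Omega$ is covered by $O(h^{-n-1})$ sets $\Omega'$, each of which satisfies $\Omega'\Subset_{ch}\Omega''$ for a set $\Omega''$ on which $\tilde u$ is $(\cL/\fC,ch)$-small. Apply Lemma \ref{lem-deconv}, sum, and enlarge $\fC$.
\end{proof}

When $v$ is smooth and $T<d(U,\p M)$, fix a small $r_0>0$ and put
\begin{equation}\label{d1}
U_1=\{x\in U:d(x,\p U)\ge2r_0\},\qquad d_1=d(\cdot,U_1).
\end{equation}
Then $d(\cdot,U)=(d_1-2r_0)_+$. Write $K_h'=K_h\setminus(\R\times U)$.

\begin{lemma}\label{lem-layer}
If $v$ is smooth and $T<d(U,\p M)$, then, for small $h$,
\[
\|u\|_{L^2(K)}\le C\big(\|u\|_{L^2(K'_h)}+\varepsilon_0+h\Lambda_0\big).
\]
\end{lemma}

\begin{proof}
Choose finitely many smooth vector fields, with flows $\Psi_j^\sigma$, such that each unit vector over $\{d(\cdot,U)\le T\}$ is within $1/4$ of one of them. Let $(t,x)\in K$ with $x\notin U$. Let $x'$ be the point at distance $r_0$ from $x$ on a minimizing geodesic to $U_1$. Then $d_1\le d_1(x')+d(\cdot,x')$, with equality at $x$, and the right side is uniformly smooth near $x$. So for some $j$ we have $d_1(\Psi_j^\sigma x)\le d_1(x)-\sigma/2$ for $0\le\sigma\le2h$. The curve $(t,\Psi_j^\sigma x)$ stays in $K$, and it ends in $K_h'$ or in $(-T,T)\times U$. Integrate the derivative of $u$ along these curves and sum over $j$.
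\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
If $\cL\ge\fC$, then $1-p(\lambda)\le\fC|\lambda|/\cL$, and Proposition \ref{prop-global} gives
\[
\|u\|_{L^2(\Omega)}\le\fC e^{-\cL/\fC}\Lambda_0+\fC\cL^{-1}\|\p_t\tilde u\|_{L^2}\le C\fC^2\Lambda_0/\cL.
\]
If $\cL<\fC$, the same bound is trivial. This proves (i) and the first estimate in (ii). What remains of the domain contributes at most $C\sqrt h\,\Lambda_0$, apart from terms already bounded. In case (ii) this follows from Lemma \ref{lem-layer}, and in case (iii) from the trace theorem. Take $h$ to be a small negative power of $\cL$.
\end{proof}

\section{Stability of the unique continuation for equal wave speeds}\label{sec-sharp}

Replacing $g$ by $v^{-2}g$ changes only the first order terms, and does so smoothly. We therefore assume $v=1$.

\subsection{The transformed system}

Let $\gamma$ be a large constant, to be fixed below, and let $\mu\ge24\gamma$. For $s\ge0$ define
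\[
\omega(s)=\mu\big(e^{6\gamma s}+1-e^{-\mu s/4}\big).
\]
Then $\omega\ge\omega(0)=\mu$, $\omega'(0)\ge\mu^2/4$, $3\gamma\omega\le\omega'\le\omega^2/2$ and $|\omega''|\le\omega\omega'$. Hence the diagonal matrix $\cM(s)$ with entries $\cM_1=\omega^2+\omega'$ and $\cM_2=\omega^2-\omega'$ satisfies
\begin{equation}\label{mass}
0<\cM\le\tfrac32\omega^2,\qquad\cM'\ge3\gamma\omega^2.
\end{equation}
For a function $w(t)$, let $\cT w=V=(V^1,V^2)$ be the solution of
\begin{equation}\label{dirac}
\p_sV^1=\p_tV^2+\omega V^1,\qquad\p_sV^2=\p_tV^1-\omega V^2,\qquad V|_{s=0}=(w,0).
\end{equation}
Differentiating \eqref{dirac} gives
\begin{equation}\label{intertwine}
\p_t^2V=\p_s^2V-\cM V.
\end{equation}
The system \eqref{dirac} is symmetric hyperbolic with speed one. So $V(t,s)$ depends only on $w|_{[t-s,t+s]}$, and the energy inequality gives
\begin{equation}\label{growth}
\|\cT w(\cdot,s)\|_{L^2(t_-+s,\,t_+-s)}\le e^{C\mu}\|w\|_{L^2(t_-,t_+)},\qquad0\le s\le T+1.
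\end{equation}
We apply $\cT$ to each component of a function of $(t,x)$, for each fixed $x$. It commutes with $\cP$, because the coefficients do not depend on time.

Let $(r,y)\in(r_-,r_+)\times Y$, with $r_+-r_-\le T+1$, be coordinates on part of $M$ in which $g=dr^2+g_r$. We assume that the metrics $g_r$ on $Y$ are uniformly smooth and uniformly nondegenerate. For $R<r_+$ put
\[
\cD=\{|t|<R-r\},\qquad\psi=R-r-s-|t|,\qquad\Sigma=\{(t,s,r,y):s>0,\ \psi>0\}.
\]

\begin{proposition}\label{prop-energy}
Let $w\in H^1(\cD)$ vanish for $r$ near $r_-$ and for $y$ outside a compact set, and let $\cP w=F\in L^2(\cD)$. If $\gamma$ is a large enough constant, then for all large $\mu$
\begin{equation}\label{bulk}
\int_\Sigma\psi|\cT w|^2\le C\big(\|w\|_{H^1(\cD)}^2+\|\cT F\|^2_{L^2(\Sigma)}\big).
\end{equation}
If the first order coefficients are Lipschitz, then also
\begin{equation}\label{initial}
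\mu^2\|w\|_{L^2(\cD)}^2\le C\big(\|Dw\|_{L^2(\cD)}^2+\|\cT F\|^2_{L^2(\Sigma)}\big).
\end{equation}
\end{proposition}

\begin{proof}
We mollify in $t$, decrease $R$ slightly, and pass to the limit at the end. By elliptic regularity we may thus assume that $V=\cT w$ is in $H^2$. Until $\gamma$ is fixed, $C$ is independent of $\gamma$ and $\mu$.

Put $X_\pm=\p_s\pm\p_r$, so that $X_-\psi=0$ and $X_+\psi=-2$. Let $\nabla_y$ be the gradient of $g_r$. Divergences and integrals in $y$ refer to a fixed density on $Y$. In the equation $\cP V=\cT F$, we eliminate the $t$-derivatives by \eqref{dirac} and \eqref{intertwine}. This gives
\begin{equation}\label{KG}
X_+X_-V-\dv_y\nabla_yV-\cM V=\Theta X_+V+O\big(|X_-V|+|\nabla_yV|+\omega|V|+|\cT F|\big).
\end{equation}
The matrix $\Theta(x)$ is bounded, and it is Lipschitz if the first order coefficients are. To prove \eqref{initial}, put $Z=X_-V-\Theta V$ and $\iota=0$. To prove \eqref{bulk}, put $Z=X_-V$ and $\iota=1$. In both cases let
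\[
\cE=|Z|^2+|\nabla_yV|^2-\cM V\cdot V,\qquad\cE_+=|Z|^2+|\nabla_yV|^2+\omega^2|V|^2.
\]
When $\iota=0$, the term $\Theta X_+V$ is part of $X_+Z$, up to $O(|V|)$. Also
\begin{align*}
-2Z\cdot\dv_y\nabla_yV&=\dv_y(\cdots)+X_-|\nabla_yV|^2+O(\cE_+),\\
-2Z\cdot\cM V&=-X_-(\cM V\cdot V)+\cM'V\cdot V+O(\cE_+).
\end{align*}
Multiplying \eqref{KG} by $2Z$ therefore yields
\begin{multline}\label{pointwise}
X_+|Z|^2+X_-\big(|\nabla_yV|^2-\cM V\cdot V\big)+\cM'V\cdot V+\dv_y(\cdots)\\
\le C\big(\cE_++|\cT F|^2+\iota|Z||X_+V|\big).
\end{multline}
By \eqref{mass}, $\gamma\cE+\cM'V\cdot V\ge\gamma\cE_+$. Let $a$ be a nondecreasing Lipschitz function with $a(0)=0$. Integrating \eqref{pointwise} against $e^{-\gamma s}a(\psi)$, we obtain
\begin{multline}\label{integrated}
\int_\Sigma e^{-\gamma s}\big(2a'|Z|^2+(\gamma-C)a\,\cE_+\big)\\
\le\int_\cD(a\,\cE)|_{s=0}+C\int_\Sigma e^{-\gamma s}a\big(|\cT F|^2+\iota|Z||X_+V|\big).
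\end{multline}
At $s=0$ we have $V=(w,0)$ and $\p_sV=(\mu w,\p_tw)$, while $\cM_1(0)\ge5\mu^2/4$. So, for large $\mu$,
\[
\cE|_{s=0}\le-\tfrac18\mu^2|w|^2+C|Dw|^2.
\]
If $\iota=0$, take $\gamma>C$, so that the left side of \eqref{integrated} is nonnegative. Letting $a$ increase to the indicator of $(0,\infty)$ gives \eqref{initial}.

If $\iota=1$, take $a=\psi$ and use $C\psi|Z||X_+V|\le|Z|^2+C\psi^2|X_+V|^2$. To control the last term, multiply \eqref{KG} by $2X_+V$. This gives \eqref{pointwise} with $X_+$ and $X_-$ interchanged, with $X_+V$ in place of $Z$ on the left, and with right side $C(\cE_++|X_+V|^2+|\cT F|^2)$. Integrate it against $e^{-\gamma s}\psi^2$. Since $X_+\psi^2=-4\psi$ and $\psi\le C$, we get
\[
(\gamma-C)\int_\Sigma e^{-\gamma s}\psi^2|X_+V|^2\le C\int_\Sigma e^{-\gamma s}\big(\psi\,\cE_++|\cT F|^2\big)+C\mu^2\|w\|_{H^1(\cD)}^2.
\]
Add this to \eqref{integrated} and take $\gamma$ large. As $\cE_+\ge\mu^2|V|^2$, \eqref{bulk} follows.
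\end{proof}

\subsection{Estimates in the whole cone}

We take $\mu=c_*\cL$, where $c_*$ is so small that $e^{C\mu}\varepsilon_0\le\Lambda_0/\mu$ for the constants $C$ that occur below.

\begin{proof}[Proof of Theorem \ref{thm-sharp}(ii)]
Let $r$ be the signed distance from $\p U$, and take $Y=\p U$ and $R=T-1/\mu$. Let $w=\chi(r)u$, where $\chi=0$ for $r\le-1/\mu$ and $\chi=1$ for $r\ge0$. The part of $\cD$ over $\supp\chi$ lies in $K$, and
\[
\|\cP w\|_{L^2(\cD)}\le C\mu^2\varepsilon_0,\qquad\|Dw\|_{L^2(\cD)}\le\Lambda_0+C\mu\varepsilon_0.
\]
By \eqref{growth} and \eqref{initial}, $\|u\|_{L^2(K'_{1/\mu})}\le C\Lambda_0/\mu$. Apply Lemma \ref{lem-layer} with $h=1/\mu$.
\end{proof}

In the presence of cut points, we apply Proposition \ref{prop-energy} in a tube around each minimizing geodesic. The next lemma controls the side of the tube.

\begin{lemma}\label{lem-interior}
Fix a small $c_0>0$. If $c_*$ is small enough, then $\cT u$ and $\nabla\cT u$ are bounded by $C\Lambda_0$ in $L^2(\{s>0,\ |t|+s<\rho(x)-c_0\})$.
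\end{lemma}

\begin{proof}
Take $\tilde u$ and $p$ from Proposition \ref{prop-global} with $h=c_0^2$, so that $\fC$ is a constant. On the set in question, $\cT u=\cT p(D_t)\tilde u+\cT(1-p(D_t))\tilde u$. By \eqref{growth}, the first term and its gradient have norm at most $Ce^{C\mu-\cL/\fC}\Lambda_0\le C\Lambda_0$.

For fixed $s\le T$, $\cT$ is a Fourier multiplier $E=(E^1,E^2)(s,\lambda)$ with $|E|\le e^{C\mu}$. It satisfies $\p_s^2E^j=(\cM_j-\lambda^2)E^j$, $E(0)=(1,0)$ and $\p_sE(0)=(\mu,i\lambda)$. By \eqref{mass}, the quantity $|\p_sE^j|^2+(\lambda^2-\cM_j)|E^j|^2$ is nonincreasing in $s$, and it is initially at most $\lambda^2$. Hence $|E|\le2$ for $|\lambda|\ge C\mu$. For $|\lambda|\le C\mu$ we have $|E|(1-p)\le e^{C\mu}(C\fC c_*)^{\cL/\fC}\le1$. Plancherel's theorem now bounds the second term and its gradient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(i)]
Let $k=\lceil(n+3)\log\mu\rceil$ and $s_1=6k/\mu$. Fix $(t_0,x_0)\in K'_{2s_1}$. With the notation \eqref{d1}, take a minimizing geodesic from a point $z\in U_1$ to $x_0$. Let $y_0$ be its point at distance $r_0$ from $z$, and put $r=d(\cdot,y_0)$. Then $B(y_0,r_0)\subset U$ and $r(x_0)=r_0+d(x_0,U)$.

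The segment from $y_0$ to $x_0$ extends backwards as a minimizing geodesic, so it contains no cut point of $y_0$. These segments, for $x_0$ in $\{d(\cdot,U)\le T\}\setminus U$, form a compact family. Hence there is $\eta>0$ such that polar coordinates $(r,y)$ about $y_0$ are regular, with uniform bounds, for $r_0/2<r<r(x_0)+\eta$ and for $y$ within angle $\eta$ of the direction of the segment. If this angle is at least $\eta/2$, cutting the corner at $y_0$ gives $d_1\le d(z,\cdot)\le r_0+r-c_0$, with a uniform $c_0>0$. Thus
\begin{equation}\label{side}
\rho\ge T+r_0-r+c_0\qquad\text{at such points outside }U.
\end{equation}

Let $w=\chi u$. Here $\chi$ is the product of an angular cutoff, equal to $1$ within angle $\eta/2$, and a radial cutoff that increases from $0$ to $1$ on $(r_0-1/\mu,r_0)$. Apply \eqref{bulk}, translated in time by $t_0$, with $R=r(x_0)+s_1+4/\mu$. On $\Sigma$ we have $|t|+s<T+r_0-1/\mu-r$. In particular, the part of $\cD$ over $\supp\chi$ lies in $K$.

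The source is $F=\chi f+[\cP,\chi]u$, and the commutator is a first order operator in $x$. We bound $\cT F$ by \eqref{growth} for the term $\chi f$ and for the part of the commutator over $U$. For the rest we use \eqref{side} and Lemma \ref{lem-interior}. This gives $\|\cT F\|_{L^2(\Sigma)}+\|w\|_{H^1(\cD)}\le C\Lambda_0$.

If $|t-t_0|<1/\mu$, $x\in B(x_0,1/\mu)\setminus U$ and $s<s_1$, then $\chi=1$ and $\psi\ge2/\mu$. Summing \eqref{bulk} over $O(\mu^{n+1})$ points $(t_0,x_0)$, we obtain for $V=\cT u$
\begin{equation}\label{poly}
\int_0^{s_1}\|V(\cdot,s)\|^2_{L^2(K'_{2s_1})}\,ds\le C\mu^{n+2}\Lambda_0^2.
\end{equation}

We remove the power of $\mu$ by a finite propagation speed argument, as in \cite{CGT}. Let $H=-\p_s^2+\cM_1$ on $(0,s_1)$, with the conditions $a'(0)=\mu a(0)$ and $a(s_1)=0$. Its quadratic form shows that $H\ge\mu^2$ and $\mu|a(0)|^2\le\langle Ha,a\rangle$. By \eqref{dirac} and \eqref{intertwine}, $V^1$ solves $\p_t^2V^1=\p_s^2V^1-\cM_1V^1$ with the same condition at $s=0$.

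Fix $(t,x)\in K'_{2s_1}$, and assume by density that $u(\cdot,x)$ is smooth. Let $a$ be $V^1(t,\cdot,x)$ multiplied by a cutoff that equals $1$ on $[0,s_1/2]$ and vanishes near $s_1$. Then
\[
\tfrac12\big(u(t+t',x)+u(t-t',x)\big)=\big[\cos(t'\sqrt H)a\big](0),\qquad|t'|<s_1/2.
\]
Let $G$ be the $k$-fold convolution of the uniform probability density on $[-e/\mu,e/\mu]$. It is even and supported in $(-s_1/2,s_1/2)$, and $|\widehat G(\lambda)|\le(\mu/e|\lambda|)^k$. Therefore
\[
|G*u(t,x)|^2=\big|[\widehat G(\sqrt H)a](0)\big|^2\le\mu^{-1}\sup_{\lambda\ge\mu}|\lambda\widehat G(\lambda)|^2\,\|a\|^2\le\mu e^{-2k}\|a\|^2.
\]
With \eqref{poly}, this gives $\|G*u\|_{L^2(K'_{2s_1})}\le C\Lambda_0/\mu$. Also $\|u-G*u\|_{L^2(K'_{2s_1})}\le s_1\Lambda_0$. Lemma \ref{lem-layer} now yields $\|u\|_{L^2(K)}\le Cs_1\Lambda_0\le C\Lambda_0\log\mu/\mu$.
\end{proof}

\section{Optimality of the estimates}\label{sec-lower}

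Let $M=[-3,2]\times(\R/2\pi\mathbb Z)$ with flat coordinates $(r,y)$. Let $U=\{-1<r<0\}$ and $T=1$. Then $\rho=1-r$ for $r\ge0$. We use complex-valued functions.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
For (i), take $u=e^{\mu(r-1)+i\mu y}$ with $\mu\in\mathbb N$ large. Then $\|u\|_{L^2(K)}\asymp1/\mu$, $\|u\|_{H^1(K)}\asymp1$ and $\cL\asymp\mu$.

For (ii), let $v_2^{-2}=\nu(r)=\frac34-\frac1{20}(r-\frac12)$. Fix $0<\epsilon<1/3$ with $2/3+\epsilon<\alpha$, and an integer $j\ge2/\epsilon$. For a large even integer $\mu$, put
\[
\eta=\lceil\mu^{2/3+\epsilon}\rceil,\qquad k=\lceil\mu^{1/3}\rceil,\qquad\sigma=\mu/k.
\]
We construct a slow wave of frequency $\eta$ at the tip of $K$, and cancel it at $r=1/2$ by a fast wave that is exponentially small in $U$.

\emph{The slow wave.}
For $\re\zeta>0$ let $\kappa=\sqrt{\zeta^2+\eta^2}$, so that $\re\kappa\ge\re\zeta$. The rational function
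\[
G(\zeta)=\Big(\frac\sigma\zeta\big((1-\zeta/\mu)^{-k}-1\big)\Big)^j
\]
has its only pole at $\mu$, and $G(0)=1$. On the line $\re\zeta=\sigma$ it satisfies $|G|\le C(\sigma/|\zeta|)^j$. For $|t|\le\rho$, define
\[
w=-\frac1{2\pi i}\oint_{|\zeta-\mu|=1}\frac{G(\zeta)}\zeta e^{\zeta t-\kappa\rho}\,d\zeta
=\frac1{2\pi i}\int_{\re\zeta=\sigma}\frac{G(\zeta)}\zeta e^{\zeta t-\kappa\rho}\,d\zeta.
\]
Closing the last contour to the left shows that $w=1$ at $t=\rho=0$. If $|\zeta|\le\eta/2$, then $\re(\kappa-\zeta)\ge\eta/4$. Splitting the last integral at $|\zeta|=\eta/2$ and using $(\sigma/\eta)^j\le\mu^{-2}$, we get
\[
|w|+\eta^{-1}|Dw|\le C(e^{-\eta\rho/4}+\mu^{-2}).
\]
In particular, $|w|\ge1/2$ for $|t|<\rho<c/\eta$. So on $K\cap\{r>1/2\}$,
\begin{equation}\label{slow}
\|we^{i\eta y}\|_{H^1}\le C,\qquad\|we^{i\eta y}\|_{L^2}\ge c/\eta.
\end{equation}
From now on, $|\zeta-\mu|=1$. Then $|G|\le\mu^{Ck}$ and $\re(\kappa-\zeta)\ge\eta^2/3\mu$, so
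\begin{equation}\label{tiny}
|G(\zeta)e^{-(\kappa-\zeta)/2}|\le\exp(-c\mu^{1/3+2\epsilon}).
\end{equation}

\emph{The fast wave.}
Put $N(r)=\sqrt{1/4+\nu(r)}$. The equation $\phi''=(\mu^2/4+\nu\zeta^2)\phi$ has a solution $\phi_\zeta$ with $\phi_\zeta(1/2)=1$ and $\phi_\zeta'/\phi_\zeta=\mu N+O(1)$ on $[-3,2]$. Indeed, $z=\phi'/\phi-\mu N$ satisfies $z'=-2\mu Nz-z^2+O(\mu)$, and stays bounded if $z(-3)=0$. Since $N(1/2)=1$ and $N'<0$,
\begin{equation}\label{fast}
|\phi_\zeta|+\mu^{-1}|\phi_\zeta'|\le C\exp\big(\mu(r-\tfrac12)-c\mu(r-\tfrac12)^2\big).
\end{equation}

\emph{The coupling.}
Let $I=[\frac12,\frac12+\frac1\mu]$ and $b=1_I(r)e^{i(\eta-\mu/2)y}$. Then \eqref{two} is solved by
\[
u^\zeta=e^{\zeta t}\big(e^{i\eta y}\psi_\zeta(r),\,e^{i\mu y/2}\phi_\zeta(r)\big),\qquad
\psi_\zeta(r)=\int_{-3}^r\frac{\sinh\kappa(r-r')}\kappa1_I(r')\phi_\zeta(r')\,dr'.
\]
We have $\psi_\zeta=0$ for $r\le1/2$. For $r\ge1/2$, we have $\psi_\zeta=a(\zeta)e^{\kappa(r-1/2)}+O(1)$ in $C^1$, where
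\[
a(\zeta)=\frac1{2\kappa}\int_Ie^{-\kappa(r'-1/2)}\phi_\zeta(r')\,dr'=\frac{1+o(1)}{2\mu^2}.
\]
Define the solution
\[
u=-\frac1{2\pi i}\oint_{|\zeta-\mu|=1}\frac{G(\zeta)e^{-\kappa/2}}{\zeta\,a(\zeta)}\,u^\zeta\,d\zeta.
\]
Then $u_1=0$ for $r\le1/2$. On $K\cap\{r>1/2\}$ we have $t<1/2$, so \eqref{tiny} gives $u_1=we^{i\eta y}+O(\mu^{-2})$ in $C^1$. By \eqref{tiny} and \eqref{fast}, $u_2$ is bounded in $C^1(K)$ and is $O(e^{-c\mu})$ in $C^1((-1,1)\times U)$. We may thus take $\Lambda_0=C$ and $\varepsilon_0=Ce^{-c\mu}$, so that $\cL\asymp\mu$. By \eqref{slow}, $\|u\|_{L^2(K)}\ge c\mu^{-2/3-\epsilon}$.
\end{proof}

\section{Application to fault dynamics}\label{sec-fault}

Let $M\subset\R^3$ be a compact connected domain with smooth boundary. Consider the isotropic elasticity system, with time-independent density and Lam\'e parameters that are smooth on $M$, and with positive shear and pressure speeds. By \cite[Lemma 5.1]{EINT}, if $\mathbf u$ solves this system, then $(\mathbf u,\dv\mathbf u,\operatorname{curl}\mathbf u)$ solves a system \eqref{system} with these two speeds and with $f=0$.

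\begin{corollary}\label{cor-fault}
Let $0<T'<T-\max_xd(x,U)$ and $0<\theta<1/2$. If a solution satisfies $\|\mathbf u\|_{H^2((-T,T)\times M)}\le\Lambda_0$ and $\|\mathbf u\|_{H^2((-T,T)\times U)}\le\varepsilon_0$, then
\[
\|\mathbf u\|_{H^{3/2-\theta}((-T',T')\times\p M)}+\|\nabla\mathbf u\|_{H^{1/2-\theta}((-T',T')\times\p M)}\le C\Lambda_0\cL^{-\alpha\theta/2}.
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm-general}(iii) bounds $\mathbf u$ in $L^2((-T',T')\times M)$ by $C\Lambda_0\cL^{-\alpha}$. Interpolate with the $H^2$ bound to estimate $\mathbf u$ in $H^{2-\theta}$, and take traces.
\end{proof}

In the model of \cite[Section 4]{HLLO}, each side of the rupture surface is part of the boundary of such a domain, and the assumption on $T$ made there allows $T'=T/2$. The dynamic part of the friction force is linear in the traces of $\mathbf u$ and $\nabla\mathbf u$, with smooth coefficients. Corollary \ref{cor-fault} therefore gives logarithmic stability for the jump in displacement and for the friction force.

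\end{document}
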